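# A short proof of the coding theorem for guessing random additive noise decoding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duffy, Li and Médard proved that guessing random additive noise decoding (GRAND) achieves capacity with random codebooks. They found its exact error and success exponents for a broad class of noise processes with memory. Their proof combines two large deviation principles. We prove the same theorem, under the same hypothesis, from Bernoulli's inequality, a harmonic sum and Hölder's inequality. No large deviation theorem is used. The two exponents come from one lemma, applied to a random variable and to its reciprocal.

## 1. The theorem

The alphabet has $q\ge2$ letters, $\log$ is to base $q$, and $T=q^n$. We write $a_n\doteq q^{nc}$ if $\frac1n\log a_n\to c$, and usually suppress the index $n$.

The channel is $Y=X\oplus N$. The noise block $N$ is independent of the input and the codebook. For each output $y$, the map $z\mapsto y\ominus z$ from noise blocks to inputs is a bijection. GRAND lists the noise blocks $z$ from most to least likely and returns the first $y\ominus z$ that is a codeword. This is a maximum likelihood decoding. Let $G$ be the position of the true noise in the list and put $p_k=P(G=k)$, so that
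$$p_1\ge p_2\ge\dots\ge p_T.$$

Fix a rate $0<R\le1$ and put $r=1-R$. The codebook consists of $M=\lfloor q^{nR}\rfloor$ independent uniform words. The $m=M-1$ words that were not sent occupy independent uniform positions in $\{1,\dots,T\}$, independently of $G$. Let $U$ be the least of these positions. (The paper [1] takes $m=M$, and our proof covers both choices.) Take $n$ large enough that $m\ge1$, and put
$$K=T/m,\qquad\text{so that}\quad 1\le K\le T,\quad K\doteq q^{nr}.$$

As in [1], the error event is $\{U\le G\}$ and the success event is $\{U\ge G\}$. They overlap only when the transmitted word is repeated in the codebook.

Let $H_\beta$, $H$ and $H_{\min}$ be the Rényi, Shannon and min-entropy rates of the noise. We make Assumption 1 of [1] throughout.

**Assumption.** The limit $\Lambda(\alpha)=\lim_n\frac1n\log E\,G^\alpha$ exists and satisfies
$$
\Lambda(\alpha)=\begin{cases}\alpha H_{1/(1+\alpha)},&\alpha>-1,\\ -H_{\min},&\alpha\le-1.\end{cases}\tag{1}
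$$
It is continuously differentiable on $(-1,\infty)$.

Define
$$I(x)=\sup_{\alpha\in\mathbb R}\{\alpha x-\Lambda(\alpha)\},\qquad x^*=\Lambda'(1).$$

**Theorem** ([1, Proposition 1]). *We have $P(U\le G)\doteq q^{-n\epsilon(R)}$ and $P(U\ge G)\doteq q^{-ns(R)}$, where*
$$
\epsilon(R)=\max_{0\le\alpha\le1}\{\alpha r-\Lambda(\alpha)\},\qquad
s(R)=\max_{-1\le\alpha\le0}\{\alpha r-\Lambda(\alpha)\}.\tag{2}
$$

*(a) If $R<1-H$, then $s(R)=0$ and*
$$
0<\epsilon(R)=\min_{H\le x\le 1-R}\{1-R-x+I(x)\}
=\begin{cases}1-R-H_{1/2},&R<1-x^*,\\ I(1-R),&R\ge1-x^*.\end{cases}\tag{3}
$$
*Any solution of $I'(x)=1$ equals $x^*$, so $x^*$ is the critical point of [1] whenever that point exists.*

*(b) If $R>1-H$, then $\epsilon(R)=0$ and $s(R)=I(1-R)>0$.*

The mutual information between $X$ and $Y$ is at most $n$ minus the entropy of $N$, so capacity is at most $1-H$. Part (a) therefore shows that GRAND achieves capacity.

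## 2. Previous proofs and what is new

The only proof I know of the full theorem is the original one [1]. It has three ingredients:

1. The large deviation principle (LDP) for $\frac1n\log G$, due to Christiansen and Duffy [2]. This uses Baldi's version of the Gärtner–Ellis theorem. Because $\Lambda$ may have a corner at $-1$, it needs a separate argument for the linear part of $I$, and another for a degenerate case.
2. A second LDP, for $\frac1n\log U$.
3. A product LDP, the contraction principle, and a continuity argument matching the bounds for open and closed half-lines.

Recent work on general noise [3] still rests on [2].

Other proofs cover parts of the theorem or special channels. The memoryless exponents go back to Gallager [4], Arimoto [5], and Dueck and Körner [6]. Joudeh [7] gives an elementary achievability bound for GRAND with any guessing order. Tan and Joudeh [8] obtain ensemble-tight error and strong converse exponents for memoryless channels by the method of types. Miyamoto, Combes and Yang [9] obtain error and complexity exponents for memoryless noise. Hayashi and Watanabe [10] give finite-length coding bounds for Markov noise.

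**What is new is the proof in Section 3**, which replaces all three ingredients. Lemma 1 shows that, up to factors $O(n)$, the error and success probabilities are
$$E\min(1,G/K)\qquad\text{and}\qquad E\min(1,K/G).$$
Lemma 2 evaluates both. It uses only moments of order strictly between $-1$ and $1$, so the corner of $\Lambda$ causes no difficulty.

The tools have precedents. The error half of Lemma 1 is the familiar tightness of the truncated union bound. Harmonic sums have been used in guesswork since Arıkan [11]; see also [2, Lemma 1]. Lemma 2 is a form of Chernoff's theorem on hypothesis testing [12]. Versions for dependent data are proved in [13, 14] from the Gärtner–Ellis theorem, under additional conditions. We prove it directly, using a Hölder interpolation in the spirit of the Paley–Zygmund inequality. The logarithmic barrier of convex optimization then removes all boundary cases.

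Section 4 is not needed for the Theorem. It derives the results of [1] on complexity, abandonment and early stopping from the same two lemmas.

## 3. The proof

**Lemma 1.**
$$
\tfrac12\,E\min(1,G/K)\ \le\ P(U\le G)\ \le\ E\min(1,G/K),\tag{4}
$$
$$
\frac{E\min(1,K/G)}{2+4\ln T}\ \le\ P(U\ge G)\ \le\ E\min(1,K/G).\tag{5}
$$

*Proof.* For integers $0\le k\le T$ we have $P(U>k)=(1-k/T)^m$. Bernoulli's inequality gives $1-mu\le(1-u)^m\le(1+u)^{-m}\le1/(1+mu)$ for $0\le u\le1$. Hence
$$
1-\frac kK\ \le\ P(U>k)\ \le\ \frac{K}{K+k}.\tag{6}
$$
For $k\ge1$, using $K\ge1$, it follows that
$$\tfrac12\min(1,k/K)\le P(U\le k)\le\min(1,k/K),\qquad P(U\ge k)\le\min(1,K/k).$$
Averaging over $k=G$ gives (4) and the upper bound in (5).

For any integer $1\le J\le T$, the monotonicity of $p_k$ gives $Jp_J\le P(G\le J)$ and
$$
E\min(1,2J/G)\ \le\ P(G\le J)+2Jp_J\sum_{J<k\le T}\frac1k\ \le\ (1+2\ln T)\,P(G\le J).\tag{7}
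$$
Take $J=\lceil K/2\rceil$. By (6), $P(U\ge J)\ge\frac12$, so $P(U\ge G)\ge\frac12P(G\le J)$. Since $2J\ge K$, (7) gives the lower bound in (5). ∎

**Lemma 2.** *Let $Z_n$ be positive random variables. Suppose that $L(t)=\lim_n\frac1n\log EZ_n^t$ exists, is differentiable and is bounded below on $(0,1)$. Then*
$$\lim_n\tfrac1n\log E\min(1,Z_n)=\inf_{0<t<1}L(t).$$

*Proof.* Put $W=\min(1,Z)$. The upper bound holds because $W\le Z^t$ for $0<t<1$.

For the lower bound, let $w=\liminf_n\frac1n\log EW$, and fix $t\in(0,1)$ and a small $h>0$. Apply Hölder's inequality to the factorization
$$Z^t=W^{h/(1+h)}\,\bigl(Z^{t+th}W^{-h}\bigr)^{1/(1+h)},$$
and use $W^{-h}\le1+Z^{-h}$. This gives
$$(EZ^t)^{1+h}\le(EW)^h\,\bigl(EZ^{t+th}+EZ^{t+(t-1)h}\bigr).$$
Taking $\frac1n\log$ and letting $n\to\infty$, we get
$$(1+h)L(t)\le hw+\max\{L(t+th),\,L(t+(t-1)h)\}.$$
Subtract $L(t)$, divide by $h$ and let $h\downarrow0$:
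$$
L(t)\le w+\max\{tL'(t),\,(t-1)L'(t)\}.\tag{8}
$$

Given $\eta>0$, choose $t\in(0,1)$ to minimize $L(t)-\eta\ln\bigl(t(1-t)\bigr)$. A minimizer exists because this function tends to $+\infty$ at both ends. There
$$L'(t)=\frac\eta t-\frac\eta{1-t},$$
so both terms of the maximum in (8) are at most $\eta$. Thus $w\ge\inf L-\eta$ for every $\eta>0$. ∎

**Proof of the Theorem.** As a finite limit of convex functions on $\mathbb R$, $\Lambda$ is convex and continuous. Apply Lemma 2 to $Z=G/K$, where $L(t)=\Lambda(t)-tr$, and to $Z=K/G$, where $L(t)=\Lambda(-t)+tr$. By Lemma 1, both exponents exist and are given by (2).

It remains to rewrite (2). Rényi entropy is nonincreasing in its order, so (1) gives $\Lambda(-h)/(-h)\le H\le\Lambda(h)/h$ for $0<h<1$. Hence $\Lambda'(0)=H$. The concave function $f(\alpha)=\alpha r-\Lambda(\alpha)$ therefore satisfies
$$f(0)=0,\qquad f'(0)=r-H,\qquad f'(1)=r-x^*,\qquad \sup_{\mathbb R}f=I(r).$$

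(a) Here $f'(0)>0$, so $s(R)=0<\epsilon(R)$. If $r\le x^*$, then $f$ attains its global maximum in $[0,1]$, so $\epsilon(R)=I(r)$. If $r>x^*$, then $\epsilon(R)=f(1)=r-H_{1/2}$.

Since $I(x^*)=x^*-\Lambda(1)$, in both cases $\epsilon(R)=r-x+I(x)$ at $x=\min(r,x^*)\in[H,r]$. No $x\le r$ gives a smaller value, because for $0\le\alpha\le1$,
$$f(\alpha)\le r-x+\alpha x-\Lambda(\alpha)\le r-x+I(x).$$
This proves (3).

If $I'(x)=1$, then $x$ minimizes the convex function $y\mapsto I(y)-y$. Comparing with $y=x^*$ gives $I(x)\le x-\Lambda(1)$. So $\alpha=1$ attains the supremum defining $I(x)$, which forces $x=\Lambda'(1)$.

(b) Here $f'(0)<0$, so $f\le0$ on $[0,\infty)$ and $\epsilon(R)=0<s(R)$. On $(-\infty,-1]$, $\Lambda$ is constant, so $f$ is nondecreasing. Thus $f$ attains its global maximum in $[-1,0]$, and $s(R)=I(r)$. ∎

**Remark (linear codes).** The Theorem also holds on a binary additive channel for the code with a uniformly random $\lfloor nR\rfloor\times n$ generator matrix. Given the noise, the positions of the $m=2^{\lfloor nR\rfloor}-1$ competing words are uniform and pairwise independent. The number $S$ of them that are at most $k$ has mean $\mu=k/K$, and $ES^2\le\mu+\mu^2$. The Cauchy–Schwarz and Markov inequalities give $\mu/(1+\mu)\le P(S>0)\le\mu$. This is (6) conditionally on the noise, which is all that Lemma 1 needs from the code.

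## 4. Complexity, abandonment and early stopping

Let $D=\min(G,U)$ be the number of queries GRAND makes, and put $\xi=\frac1n\log G$. The function $I$ is convex and nonnegative. It vanishes only at $H$, because $\Lambda(0)=0$ and $\Lambda'(0)=H$.

### 4.1 Mean number of queries

Put $\kappa(u)=\min_{0\le\alpha\le1}\{(1-\alpha)u+\Lambda(\alpha)\}$. For $a>0$ and $B=\lfloor q^{na}\rfloor$, we claim that
$$
ED\doteq q^{n\kappa(r)},\qquad E\min(D,B)\doteq q^{n\kappa(\min(r,a))}.\tag{9}
$$

The proof of Lemma 1 showed that $P(U\ge k)\le\min(1,K/k)$, and that $P(U\ge k)\ge\frac12$ for $k\le\lceil K/2\rceil$. Summing over $k\le g$ gives, for integers $1\le g\le T$,
$$\tfrac14\min(g,K)\le E\min(g,U)\le(1+\ln T)\min(g,K).$$
Average over $g=G$ or $g=\min(G,B)$. Up to factors $O(n)$, the two means in (9) equal $K'E\min(1,G/K')$, with $K'=K$ and $K'=\min(K,B)$ respectively. Lemma 2 now gives (9).

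Propositions 2 and 3 of [1] have $\min(u,H_{1/2})$ in place of $\kappa(u)$, which is the minimum over $\alpha\in\{0,1\}$ only. The two agree except when $H<u<x^*$, where $\kappa(u)$ is strictly smaller. Miyamoto, Combes and Yang [9] already observed that the formula in [1] is only an upper bound, and found the exact exponent for memoryless noise.

### 4.2 Tails of the guesswork

**Lemma 3.** *(i) For $0\le x\le H$, we have $P(\xi\le x)\doteq q^{-nI(x)}$.*

*(ii) For $x>H$ and any $a<x$,*
$$\limsup_n\tfrac1n\log P(\xi\ge x)\ \le\ -I(x)\ \le\ \liminf_n\tfrac1n\log P(\xi>a).$$

*Proof.* (i) Let $J=\lfloor q^{nx}\rfloor$. By (7), $P(G\le J)$ is within a factor $O(n)$ of $E\min(1,2J/G)$. By Lemma 2, its decay exponent is $\max_{-1\le\alpha\le0}\{\alpha x-\Lambda(\alpha)\}$. This equals $I(x)$, as in part (b) above.

(ii) For $x>H$, the supremum defining $I(x)$ may be restricted to $\alpha\ge0$. The first inequality is then Markov's inequality for $G^\alpha$.

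For the second, we may assume $I(x)<\infty$. Choose $b>0$ with $b(x-a)>I(x)$, and put $Z=q^{nb(\xi-x)}$. Then $L(t)=\Lambda(bt)-btx\ge-I(x)$, and
$$P(\xi>a)\ge E\min(1,Z)-q^{-nb(x-a)}.$$
By Lemma 2, the first term is at least $q^{-nI(x)-o(n)}$. The second is exponentially smaller. ∎

### 4.3 Abandonment ([1, Proposition 3])

GRANDAB gives up after $q^{na}$ queries, where $a=H+\delta$ and $\delta>0$. Its mean number of queries is given by (9). Its error event in [1] is $\{U\le G\}\cup\{\xi\ge a\}$, whose probability is within a factor $2$ of the larger of the two separate probabilities.

For $R<1-H$, the Theorem and Lemma 3(ii) give a decay exponent of at least
$$\min\{\epsilon(R),\,I(a)\}>0.$$
So GRANDAB achieves capacity for every $\delta>0$. Letting $x\downarrow a$ in Lemma 3(ii) shows that this exponent is exact, unless $a$ is the right endpoint of $\{I<\infty\}$.

That exception is not stated in [1], but it is needed. Take $q=16$, $R=\frac12$ and $a=\frac14$, with i.i.d. noise on two letters of probabilities $\frac14$ and $\frac34$. Then $P(\xi\ge a)=4^{-n}=q^{-n/2}$ and $\epsilon(R)\ge\frac14$, whereas $I(a)=\log(2/\sqrt3)<\frac14$.

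For $R>1-H$, the success exponent of GRANDAB is still $s(R)$. Indeed, the lower bound in (5) uses only outcomes with $G\le\lceil K/2\rceil$, and $\lceil K/2\rceil<q^{na}$ for large $n$.

### 4.4 Early stopping ([1, Theorem 3])

Suppose that $0<y<r$ and $I(y)<r-y$. By (6) and Lemma 3(i),
$$
P\bigl(U\le G\mid D\le q^{ny}\bigr)\le\frac{P(U\le q^{ny})}{P(\xi\le\min(y,H))}\le q^{-n(r-y-I(y))+o(n)}\longrightarrow0.
$$
If $H>0$ and $R<1-H_{\min}$, every small $y>0$ qualifies. This is because $I(y)\le I(0)=H_{\min}<r$ on $[0,H]$.

### 4.5 The large deviation principles ([2] and [1, Proposition 2])

Put $V=\frac1n\log D$ and $c=\min(H,r)$. Define $I_D(x)=\min\{I(x),r-x\}$ on $[0,c]$, $I_D=I$ on $(c,r]$, and $I_D=\infty$ elsewhere. This is the rate function of [1], since $\Lambda(\alpha)\ge\alpha H$ gives $I(x)\le H-x$ on $[0,H]$.

Lemma 3 remains true with $(V,I_D,c)$ in place of $(\xi,I,H)$:

- For $0\le x\le c$, we have $\{V\le x\}=\{\xi\le x\}\cup\{U\le q^{nx}\}$, and (6) gives $P(U\le q^{nx})\doteq q^{-n(r-x)}$.
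- For $c<x\le r$ and $a<x$, we have $V\le\xi$ and $P(V>a)=P(\xi>a)P(U>q^{na})$. The last factor tends to $1$ by (6).
- For $x>r$, the bound $P(V\ge x)\le\exp(-(q^{nx}-1)/K)$ is superexponentially small.

Now $I_D$ decreases strictly to $0$ on $[0,c]$, and then increases strictly while finite. A closed set avoiding $c$ lies in the two tails that start at its nearest points to $c$. This gives the LDP upper bound.

For the lower bound at a point $x$ with $I_D(x)<\infty$, and any $\eta>0$, use
$$P(V\le x)-P(V\le x-\eta)\ \text{ if }x\le c,\qquad P(V>x-\eta)-P(V\ge x+\eta)\ \text{ if }x>c.$$
In each case the subtracted term is exponentially smaller than the first. So $V$ satisfies the LDP with rate function $I_D$. The same argument applied to $(\xi,I,H)$ recovers the guesswork LDP of [2].
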